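\documentclass{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\on}{{\sf ON}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A Damped Newton Method Achieves Global $\tO\left(\frac1{k^2}\right)$ Rate
on Generalized Linear Models, but Only if It Overshoots}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a stepsize alone gives Newton method the global guarantees of regularized
Newton methods, up to a factor $\tO(d)$ in dimension $d$, on a class of generalized linear
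models that includes logistic, Poisson and $\ell_p$ regression. Neither strong convexity nor
self-concordance is assumed. Our stepsize is allowed to increase the objective slightly.
We prove that a) it needs $\tO(d+d\sqrt{L_2D^3/\eps})$ iterations for losses with monotone
curvature under the Lipschitz Hessian assumption of Nesterov and Polyak, b) on logistic
regression its complexity is polynomial in the dimension and the range of the margins, where
earlier bounds for damped Newton methods were exponential, and c) it converges locally
quadratically. We also prove that the factor $d$ is necessary, and that no stepsize rule that
always decreases the objective has any rate in terms of $d$, $L_2$ and $D$. Finally, we show
that Newton method with exact line search needs $d^{\Theta(\log d)}$ iterations in the worst
case on logistic regression problems with polynomially many samples and polynomially bounded
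margins.
\end{abstract}

\section{Introduction}

Newton method with a stepsize,
\begin{equation}\label{eq:dn}
x_{k+1}=x_k-\alpha_k\nabla^2f(x_k)^{-1}\nabla f(x_k),
\end{equation}
is the textbook algorithm for smooth convex minimization. It solves one linear system per
iteration, and it does not depend on a norm or a basis. Its local behavior is well understood.
Much less is known about its global behavior, even on the problems where it is used most.

\subsection{Newton method and generalized linear models}

Since the work of Nelder and Wedderburn \cite{NW}, iteration \eqref{eq:dn} has been the standard
way to fit generalized linear models, often under the name of iteratively reweighted least
squares. The objectives have the form
\begin{equation}\label{eq:glm}
f(x)=\sum_{i=1}^m\phi_i(\ip{a_i}{x}),\qquad x\in\R^d,
\end{equation}
with convex losses $\phi_i:\R\to\R$. Offsets, linear terms and quadratic regularizers fit this
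form. The difficulty is that $\phi_i''$ can be tiny or zero. The logistic loss $\ln(1+e^z)$ has
curvature about $e^{-|z|}$, and the curvature of $|z|^3$ vanishes at the origin. The Newton
direction can then be dominated by an almost flat direction that has little to do with the
minimizer.

\subsection{Stepsizes versus regularization}

The usual remedy is to change the direction. Suppose that the Hessian is $L_2$-Lipschitz and the
level set has diameter $D$. Cubic regularization \cite{NP} and gradient regularization
\cite{Mis,DN} converge at the rate $\cO(L_2D^3/k^2)$, and acceleration improves the exponent
\cite{MS}. For logistic regression, let $R$ bound the variation of the margins $\ip{a_i}x$ over the
level set. A trust-region method needs $\cO(R\log\frac1\eps)$ iterations \cite{KSJ}, and gradient
regularization has a Euclidean analogue of this bound \cite{Doi}. None of these results needs a
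lower bound on the Hessian.

The known guarantees for \eqref{eq:dn} do need one, explicitly or through a constant measured in
the Hessian norm. The classical analysis assumes self-concordance \cite{NN}. Hanzely et al.\
\cite{AICN} found an explicit stepsize, AICN, with rate $\cO(1/k^2)$ under semi-strong
self-concordance. The general bound on their constant is $L_2/\mu^{3/2}$, where $\mu$ is the
strong convexity constant. Later schedules reach rates up to $\cO(1/k^3)$ under assumptions of
the same type \cite{HAT}. The analysis of exact line search in \cite{SS} depends on the square of
the condition number. For logistic regression one can use quasi-self-concordance
\cite{Bach,STD}, and Karimireddy et al.\ \cite{KSJ} obtain $\cO(e^{2R}\log\frac1\eps)$
iterations. They also give an example in which one step of exact line search makes almost no
progress. On general strictly convex functions, Newton method with exact or Wolfe line search
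may not converge to the minimizer at all \cite{JT}; see also \cite{Mas}.

\subsection{Towards a stepsize that does not depend on conditioning}

This leaves open the question behind \cite{AICN}: \emph{can a stepsize replace regularization
under the assumptions that regularized methods use?} It also leaves open whether Newton method,
with any stepsize, solves logistic regression in a number of iterations polynomial in $d$ and $R$.
We answer the second question positively, and the first one for a large class of
objectives \eqref{eq:glm}. This class contains both test problems of \cite{AICN}.

\section{Contributions}

\subsection{Overshooting as a stepsize rule}

Let $\lambda_k$ be the Newton decrement. Our method, Overshooting Newton (\on), takes
essentially the \emph{longest} step $\alpha_k\le1$ such that
\[
f(x_{k+1})\le f(x_k)-\tfrac14\alpha_k\lambda_k^2+2\delta_k ,
\]
for a small slack $\delta_k>0$. If the direction is almost flat, such a step passes the minimum
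on the line and climbs the opposite side. It loses $\cO(\delta_k)$ in value, but it ends at a
point where the direction is no longer flat. We show that this curvature lasts, so that only
$\tO(d)$ such steps can occur before the method makes progress that pays for all of them.

Nonmonotone line searches go back to \cite{GLL}, additive slack was used in \cite{LF,GS}, and our
two-sided acceptance test follows \cite{Gol}. In the earlier analyses, slack is an error that
the proof tolerates. In ours it produces the rate. Our proof uses a log-determinant count, as
the elliptical potential lemma of online learning does \cite{HAK,APS}. A related count removes
an exponential constant from the leading term of the regret of logistic bandits \cite{FACF}.
Table~\ref{tab} compares the guarantees.

\begin{table}[t]
\centering\small
\caption{Iterations needed for accuracy $\eps\le L_2D^3$ without strong convexity, up to
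logarithmic factors. The third column refers to \eqref{eq:glm} with losses of monotone
curvature. ``Unbounded'' means that no bound in terms of $d,L_2,D,\eps$ exists.}\label{tab}
\begin{tabular}{lccc}\toprule
\bf Algorithm&\bf Form \eqref{eq:dn}?&\bf Lipschitz Hessian&\bf Logistic regression\\\midrule
Regularized Newton \cite{NP,Mis,DN}&no&$\sqrt{L_2D^3/\eps}$&see \cite{Doi}\\
Trust region \cite{KSJ}&no&--&$R$\\
Fixed descent stepsize \cite{KSJ}&yes&unbounded (Thm.~\ref{th:descent})&$e^{2R}$\\
AICN \cite{AICN}&yes&unbounded (Thm.~\ref{th:descent})&--\\
Exact line search&yes&unbounded (Thm.~\ref{th:descent})&quasi-polynomial (Thm.~\ref{th:els})\\\midrule
\on{} (\textbf{this work}, Thm.~\ref{th:rates})&yes&$d\sqrt{L_2D^3/\eps}$&$\min\{m+dR,\ dR^3\}$\\\bottomrule
\end{tabular}
\end{table}

\subsection{Summary of contributions}

\begin{itemize}
\item \textbf{Fast global convergence:} \on{} has rate $\tO(d^2L_2D^3/k^2)$ after $\tO(d)$
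iterations, in any norm, for losses of monotone curvature. To our knowledge, this is the first
rate for \eqref{eq:dn} in terms of the constants used by Cubic Newton.
\item \textbf{Polynomial complexity of regression:} \on{} converges linearly on logistic, Poisson
and $\ell_p$ regression, with polynomial constants (Theorem~\ref{th:rates}). For $\ell_p$
regression it needs $\tO(pd)$ iterations, whatever the data.
\item \textbf{Fast local convergence:} \on{} eventually takes unit steps (Theorem~\ref{th:local}).
\item \textbf{Necessity:} No descent stepsize rule has such a global rate, even in the plane
(Theorem~\ref{th:descent}). No stepsizes in $[0,1]$ avoid the factor $d$
(Theorem~\ref{th:dim}).
\item \textbf{Complexity of the classical method:} Exact line search is not polynomial on
logistic regression, but it is quasi-polynomial (Theorem~\ref{th:els}).
\end{itemize}

Our upper bounds use the structure \eqref{eq:glm}, and we do not know whether they extend to all
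convex functions with Lipschitz Hessian. They do not improve on regularized methods, which have no
factor $d$. We have not optimized the constants.

Section~\ref{sec:alg} presents the algorithm and the main lemma, Section~\ref{sec:conv} the
rates, and Section~\ref{sec:lower} the lower bounds. All proofs are in the appendix.

\subsection{Minimization problem \& notation}

We minimize \eqref{eq:glm} with convex $\phi_i\in C^2(\R)$. We assume that a minimizer $x_*$
exists, and write $f_*=f(x_*)$. We also assume that the system $\nabla^2f(x)n=\nabla f(x)$ always
has a solution $n(x)$. This holds if the Hessian is positive definite, and also for $\ell_p$
regression with $p\ge2$. If the solution is not unique, any solution may be used. We write
\[
\|h\|_x=\ip{\nabla^2f(x)h}{h}^{1/2},\quad \lambda(x)=\|n(x)\|_x,\quad
B_f(y,x)=f(y)-f(x)-\ip{\nabla f(x)}{y-x}.
\]
Thus $\lambda(x)^2=\ip{\nabla f(x)}{n(x)}$. Positive parts $(\cdot)_+$, minima and inequalities of
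vectors are taken coordinatewise. We fix $\Delta\ge f(x_0)-f_*$, $\Delta>0$, and set
\[
\cL=\{x: f(x)\le f(x_0)+\Delta\}.
\]
For nonnegative losses one can take $\Delta=f(x_0)$. We fix a finite $\Gamma\ge\Delta$ such that
\begin{equation}\label{eq:Gamma}
\|x-y\|_z^2\le\Gamma\qquad\text{for all }x,y,z\in\cL .
\end{equation}
Only $\log\Gamma$ enters the algorithm and the bounds. The symbol $\cO$ hides absolute constants,
and $\tO$ also hides logarithmic factors.

\section{New Algorithm: Overshooting Newton}\label{sec:alg}

Algorithm~\ref{alg} maintains a number $\gamma$ below all squared decrements seen so far. The
slack is
\begin{equation}\label{eq:delta}
\delta(\gamma)=\min\Big\{\frac\sigma{20},\ \frac{\gamma}{2^{18}\kappa\,d\,\Lambda(\gamma)}\Big\},
\qquad
\Lambda(\gamma)=\Big\lceil14+\log_2\frac{\kappa^2d\,\Gamma}{\min\{\gamma,\sigma\}}\Big\rceil .
\end{equation}
The constants $\sigma\in(0,\infty]$ and $\kappa\ge1$ are specified in Assumption~\ref{as}. In the
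basic case, $\sigma=\infty$, $\kappa=1$, and line~\ref{line:pull} is omitted.

\begin{algorithm}[h]
\caption{\on: Overshooting Newton}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Requires:} $x_0$, constants $\Delta,\Gamma,\sigma,\kappa$. Set $\gamma=\Delta$.
\For{$k=0,1,2,\dots$}
\State $n_k=n(x_k)$, $\lambda_k=\lambda(x_k)$. Stop if $\lambda_k=0$.
\State While $\gamma\ge\lambda_k^2$, halve $\gamma$. Set $\delta=\delta(\gamma)$.
\State Let $e_k(\alpha)=f(x_k-\alpha n_k)-f(x_k)+\frac14\alpha\lambda_k^2$.
\State If $e_k(1)\le2\delta$, set $\alpha_k=1$. Otherwise find $\alpha_k\in(0,1)$ with
$\delta\le e_k(\alpha_k)\le2\delta$.\label{line:ls}
\State (Optional pull-back.) If $\alpha_k\lambda_k^2<24\delta$, replace $\alpha_k$ by an
$\alpha\in(0,\alpha_k)$ such that $\|\alpha_kn_k\|^2_{x_k-\alpha n_k}\ge2\delta$.\label{line:pull}
\State $x_{k+1}=x_k-\alpha_kn_k$.
\EndFor
\end{algorithmic}
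\end{algorithm}

The function $e_k$ is convex and $e_k(0)=0$, so line~\ref{line:ls} can be done by bisection. Once
the margins of $x_k$ and $n_k$ are known, a trial costs $m$ evaluations of a loss. The point in
line~\ref{line:pull} exists by Taylor's theorem. Every quantity in the algorithm is
affine-invariant.

\subsection{Assumptions: the shape of the losses}

Self-concordance limits how fast the curvature changes. We restrict its shape instead.

\begin{definition}\label{def}
A continuous $\rho:\R\to\R$ is a \emph{height} for the loss $\phi$ if for all $z,z'$
\begin{align}
&\rho(z)\le\rho(z')\ \Longrightarrow\ \phi''(z)\le\phi''(z'),\label{H1}\\
&\rho(z)-\rho(z')\le\sqrt{\phi''(z)}\,|z'-z|.\label{H2}
\end{align}
The loss is \emph{$\sigma$-regular} if it has a height such that
\begin{equation}\label{H3}
B_\phi(z',z)\le\sigma\ \Longrightarrow\ B_\phi(z',z)\le\phi''(z)(z'-z)^2+(\rho(z')-\rho(z))_+^2 .
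\end{equation}
\end{definition}

By \eqref{H2}, a step that is short in the local norm cannot lose much height. By \eqref{H3}, the
quadratic model can fail only if height is gained. Shifting the argument or adding an affine
function preserves both definitions.

\begin{proposition}\label{prop:losses}
\begin{enumerate}
\item[a)] If $\phi''$ is monotone, then $\phi$ is $\infty$-regular. If $\phi''$ is first
nonincreasing and then nondecreasing, then $\phi$ is a sum of two such losses.
\item[b)] The logistic loss is $\frac1{16}$-regular.
\item[c)] If $|\phi'''|\le M\phi''$ with $M>0$, then $2\sqrt{\phi''}/M$ is a height for $\phi$.
If $M=0$, then $0$ is a height.
\end{enumerate}
\end{proposition}

Part a) covers quadratic and exponential losses and $|z|^p$ for $p\ge2$. It needs no smoothness
constant. Part c) concerns quasi-self-concordant losses \cite{Bach}. We say that $f$ has
\emph{margin range} $R\ge1$ if for some $M_i\ge0$
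\begin{equation}\label{eq:R}
|\phi_i'''|\le M_i\phi_i''\quad\text{and}\quad M_i|\ip{a_i}{x-y}|\le R
\qquad\text{for all $i$ and all }x,y\in\cL .
\end{equation}
Logistic and Poisson losses have $M_i=1$. A quadratic regularizer has $M_i=0$.

\begin{assumption}\label{as}
One of the following holds.
\begin{enumerate}
\item[(A)] All losses are $\sigma$-regular, $\kappa=1$, and the pull-back is not used.
\item[(B)] $f$ has margin range $R$, $\sigma=\infty$, $\kappa=R^2$, and the pull-back is used.
\end{enumerate}
\end{assumption}

\subsection{From assumptions to progress}

Fix heights $\rho_i$. In case (B) we take those of Proposition~\ref{prop:losses}c). For a sequence
of points $x_k$, define the \emph{length} and the \emph{rise} of step $k$ by
\[
\ell_k=\|x_{k+1}-x_k\|_{x_k},\qquad u_k=(r_{k+1}-r_k)_+,\qquad\text{where }
r_k=\big(\rho_i(\ip{a_i}{x_k})\big)_{i=1}^m .
\]
If the losses are $\sigma$-regular, then summing \eqref{H3} over $i$ gives
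\begin{equation}\label{eq:Bu}
B_f(x_{k+1},x_k)\le\sigma\ \Longrightarrow\ B_f(x_{k+1},x_k)\le\ell_k^2+\|u_k\|_2^2 .
\end{equation}
The next lemma is our substitute for self-concordance. For a self-concordant function, the
quadratic model is accurate on \emph{every} short step. Here it can badly underestimate $f$ on only
$\tO(d)$ steps of a short path. The points need not be Newton iterates, and $m$ plays no role.

\begin{lemma}[Few large rises]\label{le:key}
Let every loss have a height. Let $x_0,\dots,x_K$ be points with
$\|x_{k+1}-x_k\|^2_{x_K}\le\Gamma$ for all $k<K$, and let $\ell=\sum_{k<K}\ell_k$. Then for every
$\theta>0$,
\[
\#\{k<K:\ \|u_k\|_2^2\ge\theta\}\ \le\ d\log_2\Big(1+\frac{5\Gamma}\theta\Big)+\frac{18\,\ell^2}\theta .
\]
\end{lemma}

A Newton step has length $\alpha_k\lambda_k$, and its first-order gain is $\alpha_k\lambda_k^2$.
So a long path has a large total gain. This gives a decrease over blocks of steps.

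\begin{lemma}[One block globally]\label{le:block}
Let Assumption~\ref{as} hold. All iterates of \on{} lie in $\cL$. Any $N=8d\Lambda(\gamma)$
consecutive iterations that use the same $\gamma$ decrease $f$ by at least $N\delta(\gamma)$.
\end{lemma}

In the basic case $N\delta=2^{-15}\gamma$. Thus $\tO(d)$ steps achieve a constant fraction of the
decrease that a full Newton step with squared decrement $\gamma$ achieves on a quadratic function.

\section{Convergence Results}\label{sec:conv}

\subsection{Global convergence}

Smoothness enters only through a bound on the gap in terms of the decrement.

\begin{theorem}\label{th:main}
Let Assumption~\ref{as} hold. Let $\omega$ be a nondecreasing function such that
$f(x)-f_*\le\omega(\lambda(x)^2)$ on $\cL$, and let $\gamma_j=2^{-j}\Delta$. For every $J\ge0$,
the iterates of \on{} satisfy $f(x_k)-f_*\le\omega(\gamma_J)+\gamma_J$ for all $k\ge K_J$, where
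\[
K_J\le\frac{40\Delta}\sigma+8d\Lambda(\gamma_J)\Big[J+1+2^{15}\kappa
\Big(1+\sum_{j=1}^J\frac{\omega(2\gamma_j)}{\gamma_j}\Big)\Big].
\]
\end{theorem}

We call the Hessian \emph{$L_2$-Lipschitz} in a norm $\|\cdot\|$ if
$\big|\|h\|_x^2-\|h\|_y^2\big|\le L_2\|x-y\|\,\|h\|^2$ for all $x,y\in\cL$ and all $h$. We denote
by $D$ the diameter of $\cL$ in the same norm.

\begin{lemma}\label{le:omega}
The following choices of $\omega$ and $\Gamma$ are valid.
\begin{enumerate}
\item[a)] If the Hessian is $L_2$-Lipschitz: $\omega(\gamma)=2\gamma+(2L_2D^3\gamma^2)^{1/3}$ and
$\Gamma=16\Delta+3L_2D^3$.
\item[b)] If $f$ has margin range $R$: $\omega(\gamma)=(1+R)\gamma$ and $\Gamma=100R^2\Delta$.
More precisely, $\|x-y\|_z^2\le50R^2E$ if $x,y,z\in\cL$ have values at most $f_*+E$.
\item[c)] If $f(x)=\|\mathbf Ax-b\|_p^p$ with $p\ge2$, and $\Delta=f(x_0)$:
$\omega(\gamma)=2p\gamma$ and $\Gamma=8p^2\Delta$.
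\end{enumerate}
\end{lemma}

\begin{theorem}[Global rates]\label{th:rates}
Run \on{} with $\Gamma$ from Lemma~\ref{le:omega}. Let $0<\eps\le\Delta$ and
$\Lambda_\eps=\log(d\Gamma/\min\{\eps,\sigma\})$. Then $f(x_k)-f_*\le\eps$ for all $k\ge K$, where
\begin{enumerate}
\item[a)] $K=\cO\big(\Delta/\sigma+d\Lambda_\eps^2+d\Lambda_\eps\sqrt{L_2D^3/\eps}\big)$ in case
(A), if the Hessian is $L_2$-Lipschitz;
\item[b)] $K=\cO(\Delta/\sigma+dR\Lambda_\eps^2)$ in case (A), if $f$ has margin range $R$;
\item[c)] $K=\cO(dR^3\Lambda_\eps^2)$ in case (B);
\item[d)] $K=\cO(pd\Lambda_\eps^2)$ for $\ell_p$ regression with $p\ge2$, in case (A) with
$\sigma=\infty$.
\end{enumerate}
\end{theorem}

The term $\Delta/\sigma$ vanishes for losses of monotone curvature. For logistic regression from
$x_0=0$ we can take $\Delta=m\ln2$, and this term is $\cO(m)$. The bound in c) depends on $m$ only
through $\log(\Delta/\eps)$. No bound involves the smallest eigenvalue of the Hessian, even inside
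a logarithm. Fewer linear systems suffice for $\ell_p$ regression if the weights are modified
\cite{APSa,ENV}. Part d) uses the unmodified Hessian.

\subsection{Local convergence}

\begin{theorem}\label{th:local}
Let Assumption~\ref{as} hold, let $\nabla^2f(x_*)\succ0$, and let the Hessian be Lipschitz near
$x_*$. Then $\alpha_k=1$ for all large $k$, and $x_k\to x_*$ quadratically.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

\subsection{Overshooting and the factor $d$ are necessary}

In the next two theorems, $f$ has the form \eqref{eq:glm} with losses of monotone curvature, and
its Hessian is positive definite. The stepsizes may be chosen with full knowledge of $f$.

\begin{theorem}\label{th:descent}
For every $K$ there are such a function on $\R^2$ and a point $x_0$, with $\Delta=\frac12$,
$L_2\le7$ and $D\le7$ in the Euclidean norm, for which the following holds. Every sequence
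\eqref{eq:dn} with $f(x_{k+1})\le f(x_k)$ for all $k$ satisfies $f(x_K)-f_*\ge0.4$.
\end{theorem}

The theorem applies to AICN and to the exact, Armijo and Wolfe line searches. It is consistent
with \cite{AICN}, because the semi-strong self-concordance constant grows with $K$. On the same
functions, \on{} reaches accuracy $\eps$ in $\tO(\eps^{-1/2})$ iterations, uniformly in $K$.

\begin{theorem}\label{th:dim}
For every $d\ge2$ there are such a function on $\R^d$ and a point $x_0$, with $\Delta=1$, $L_2=1$
and $D\le5$ in the $\ell_3$ norm, for which the following holds. Every sequence \eqref{eq:dn} with
$\alpha_k\in[0,1]$ satisfies $f(x_k)-f_*\ge0.1$ for all $k<d$.
\end{theorem}

So at fixed accuracy, the dependence on $d$ in Theorem~\ref{th:rates}a) is optimal up to
logarithms. We do not claim that the product $d/\sqrt\eps$ is optimal.

\subsection{Logistic regression with classical line searches}

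\begin{theorem}\label{th:els}
Consider $f(x)=\sum_{i=1}^m\ln(1+e^{\ip{a_i}x})$ with bounded level sets and margin range
$R\ge2$, where $M_i=1$.
\begin{enumerate}
\item[a)] Newton method with exact line search halves $f(x_k)-f_*$ within every
$(mR)^{\cO(\log R)}$ iterations. The same holds for Goldstein and Wolfe line searches, with a
hidden constant that depends on their parameters.
\item[b)] For infinitely many $d$ there is an instance with $m,R,\|a_i\|_\infty\le d^5$ and
$\|x_0\|_2=1$ on which Newton method with exact line search satisfies
\[
f(x_k)-f_*\ge\tfrac1{10}\big(f(x_0)-f_*\big)\qquad\text{for all }k\le d^{\frac12\ln d}.
\]
\end{enumerate}
\end{theorem}

For $m,R\le d^5$, the worst case of exact line search is therefore $d^{\Theta(\log d)}$, while
\on{} is polynomial. The instance in b) makes the method run a counter on the vertices of a cube,
in the spirit of Klee and Minty \cite{KM}.

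\clearpage
\part*{Appendix}
\appendix

\section{Proofs of the Convergence Results}

\subsection{Proofs regarding the losses and the algorithm (Section~\ref{sec:alg})}

\begin{proof}[Proof of Proposition~\ref{prop:losses}] \textbf{[Examples of heights]}

a) After a reflection we may assume that $\phi''$ is nondecreasing. Let
$\rho(z)=\int_0^z\sqrt{\phi''}$. If $\rho(z)\le\rho(z')$, then either $z\le z'$ or $\phi''$
vanishes on $[z',z]$. This gives \eqref{H1}. The function $\rho$ is convex, which gives
\eqref{H2}. If $z'\le z$, then $B_\phi(z',z)\le\frac12\phi''(z)(z'-z)^2$. If $z'>z$, convexity of
$\rho$ gives
\[
B_\phi(z',z)=\int_z^{z'}(z'-t)\rho'(t)^2dt\le\int_z^{z'}\big(\rho(z')-\rho(t)\big)\rho'(t)\,dt
=\tfrac12\big(\rho(z')-\rho(z)\big)^2 .
\]
For the second claim, let $z_0$ be the turning point. Then $\phi''(z)$ is the sum of the
nonnegative monotone functions $\phi''(\max\{z,z_0\})$ and $\phi''(\min\{z,z_0\})-\phi''(z_0)$.

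b) Here $\phi''(z)=1/(4\cosh^2\frac z2)$ is even, and it increases on $(-\infty,0]$. Let
\[
\rho(z)=\int_{-\infty}^{-|z|}\sqrt{\phi''}=2\arctan e^{-|z|/2}.
\]
The argument of a), applied to $-|z|$ and $-|z'|$, gives \eqref{H1} and \eqref{H2}. It also gives
\eqref{H3} if $zz'\ge0$. By symmetry, it remains to consider $z<0<z'$ with
$B_\phi(z',z)\le\frac1{16}$. Since $B_\phi(z',z)\ge B_\phi(z',0)=\ln\cosh\frac{z'}2$, we have
$z'\le1$. If $z\ge-1.7$, then $\phi''(z)\ge\frac18$, and
$B_\phi(z',z)\le\frac18(z'-z)^2\le\phi''(z)(z'-z)^2$. If $z<-1.7$, then
$\rho(z')-\rho(z)\ge\rho(1)-\rho(1.7)>0.28$, and the square of this number exceeds $\frac1{16}$.

c) Condition \eqref{H1} is immediate. Condition \eqref{H2} follows from
$\sqrt{\phi''(z')}\ge\sqrt{\phi''(z)}\,e^{-M|z'-z|/2}$ and $e^{-s}\ge1-s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:key}] \textbf{[Few large rises]}

Write $h_k=x_{k+1}-x_k$ and $z_{k,i}=\ip{a_i}{x_k}$.

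\emph{Most of the rise is never lost.} Let $\underline r_k=\min_{k\le j\le K}r_j$ and
\[
p_k=\underline r_{k+1}-\underline r_k=(\underline r_{k+1}-r_k)_+ .
\]
Then $0\le p_k\le u_k$. Let $v_k=(r_k-r_{k+1})_+$. By \eqref{H2}, $\|v_k\|_2\le\ell_k$. We have
$\sum_ku_k=r_K-r_0+\sum_kv_k$ and $\sum_kp_k=r_K-\underline r_0\ge r_K-r_0$. Hence
$\sum_k(u_k-p_k)\le\sum_kv_k$. The vectors $u_k-p_k$ are nonnegative, so
\[
\sum_k\|u_k-p_k\|_2^2\le\Big\|\sum_k(u_k-p_k)\Big\|_2^2\le\Big\|\sum_kv_k\Big\|_2^2\le\ell^2 .
\]
Also $\sum_k\ell_k^2\le\ell^2$. Therefore at most $18\ell^2/\theta$ indices have
$\ell_k^2>\theta/9$ or $\|u_k-p_k\|_2^2>\theta/9$. Let $S$ be the set of the remaining indices with
$\|u_k\|_2^2\ge\theta$. For $k\in S$,
\begin{equation}\label{eq:S}
\ell_k^2\le\theta/9,\qquad\|p_k\|_2^2\ge4\theta/9 .
\end{equation}

\emph{A lasting rise creates lasting curvature.} Let
\[
w_{k,i}=\min_{k\le j\le K}\phi_i''(z_{j,i}),\qquad\mathbf M_k=\sum_iw_{k,i}\,a_ia_i^\top .
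\]
Then $\mathbf M_0\preceq\dots\preceq\mathbf M_K=\nabla^2f(x_K)$ and
$\mathbf M_k\preceq\nabla^2f(x_k)$. Suppose that $p_{k,i}>0$. Then
$r_{k,i}<\underline r_{k+1,i}\le r_{k+1,i}$, so some $\zeta$ between $z_{k,i}$ and $z_{k+1,i}$ has
$\rho_i(\zeta)=\underline r_{k+1,i}$. By \eqref{H1}, $\phi_i''(\zeta)\le w_{k+1,i}$. By \eqref{H2},
\[
p_{k,i}=\rho_i(\zeta)-\rho_i(z_{k,i})\le\sqrt{w_{k+1,i}}\;|\ip{a_i}{h_k}| .
\]
Consequently,
\begin{equation}\label{eq:M}
\ip{\mathbf M_kh_k}{h_k}\le\ell_k^2,\qquad\ip{\mathbf M_{k+1}h_k}{h_k}\ge\|p_k\|_2^2 .
\end{equation}

\emph{Counting.} All $\mathbf M_k$ vanish on the kernel of $\mathbf M_K$. We pass to the quotient
by this kernel, where $\mathbf V_k=\mathbf M_k+\frac\theta{5\Gamma}\mathbf M_K$ is positive
definite. Let $k\in S$ and $s=\frac\theta{5\Gamma}\|h_k\|_{x_K}^2\in(0,\theta/5]$. By \eqref{eq:S}
and \eqref{eq:M},
\[
\frac{\ip{\mathbf V_{k+1}h_k}{h_k}}{\ip{\mathbf V_kh_k}{h_k}}\ge\frac{4\theta/9+s}{\theta/9+s}\ge2 .
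\]
Since $\mathbf V_{k+1}\succeq\mathbf V_k$ for every $k$, the determinant never decreases, and it at
least doubles for $k\in S$. Finally, $\mathbf V_K\preceq(1+5\Gamma/\theta)\mathbf V_0$. Hence
$2^{|S|}\le(1+5\Gamma/\theta)^d$.
\end{proof}

From now on, $g_k=\alpha_k\lambda_k^2$. \emph{Stage} $j$ of \on{} consists of the iterations that
use $\gamma=\gamma_j=2^{-j}\Delta$. We write $\delta_j=\delta(\gamma_j)$ and
$N_j=8d\Lambda(\gamma_j)$.

\begin{proof}[Proof of Lemma~\ref{le:block}] \textbf{[One block decrease]}

Fix a stage and omit its index. We have $\lambda_k^2>\gamma$ and
$\delta\le\gamma/(2^{15}\kappa N)$. Let $\bar\alpha_k$ be the stepsize from line~\ref{line:ls}. By
convexity, $e_k\le2\delta$ on $[0,\bar\alpha_k]$. In particular,
\begin{equation}\label{eq:step}
f(x_{k+1})\le f(x_k)-g_k/4+2\delta .
\end{equation}
Consider $N$ consecutive iterations. Suppose for now that all their points $x_k-\alpha n_k$ with
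$0\le\alpha\le\bar\alpha_k$ lie in $\cL$.

\emph{Every step has a large gain or a large rise.} We claim that
\begin{equation}\label{eq:dich}
g_k\ge24\delta\qquad\text{or}\qquad\|u_k\|_2^2\ge\delta/(2\kappa).
\end{equation}
If $\bar\alpha_k\lambda_k^2\ge24\delta$, there is no pull-back and the first alternative holds.
Otherwise $\bar\alpha_k<1$, so $\delta\le e_k(\bar\alpha_k)\le2\delta$. For $h=-\bar\alpha_kn_k$ we
get
\[
\delta\le B_f(x_k+h,x_k)=e_k(\bar\alpha_k)+\tfrac34\bar\alpha_k\lambda_k^2\le20\delta\le\sigma,
\qquad\|h\|_{x_k}^2\le\frac{(24\delta)^2}\gamma\le\frac\delta2 .
\]
In case (A), \eqref{eq:Bu} gives $\|u_k\|_2^2\ge\delta/2$. In case (B), Taylor's theorem gives
$2B_f(x_k+h,x_k)=\|h\|_y^2$ for an interior point $y$ of the segment, so the pull-back is
possible. The increase of $\sqrt{\phi_i''}$ during the step is at most $M_iu_{k,i}/2$. The
triangle inequality and \eqref{eq:R} give
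\[
\sqrt{2\delta}\le\|h\|_{x_{k+1}}\le\|h\|_{x_k}+\tfrac R2\|u_k\|_2 .
\]
Hence $\|u_k\|_2^2\ge2\delta/R^2$, and \eqref{eq:dich} follows.

\emph{The total gain is large.} Let $G=\sum g_k$ over the $N$ iterations, and suppose that
$G<12N\delta$. Then fewer than $N/2$ steps satisfy the first alternative of \eqref{eq:dich}. We
count the others by Lemma~\ref{le:key} with $\theta=\delta/(2\kappa)$. Since
$\ell_k=g_k/\lambda_k$, we have $\ell^2\le G^2/\gamma$, and
\[
\frac{18\ell^2}\theta\le\frac{5184\,\kappa N^2\delta}\gamma\le\frac N4 .
\]
Let $Z=\kappa^2d\Gamma/\min\{\gamma,\sigma\}\ge1$. By \eqref{eq:delta},
$1+5\Gamma/\theta\le2^{22}Z\Lambda$. Since $\Lambda\ge14$,
\[
d\log_2(1+5\Gamma/\theta)\le d(8+\Lambda+\log_2\Lambda)\le2d\Lambda=N/4 .
\]
So there are fewer than $N$ steps in total, a contradiction. Hence $G\ge12N\delta$, and by
\eqref{eq:step} the value decreases by at least $N\delta$.

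\emph{The points stay in $\cL$.} Split each stage $j$ into complete blocks of $N_j$ iterations and
at most one incomplete block. Within a block, the value at the points $x_k-\alpha n_k$,
$0\le\alpha\le\bar\alpha_k$, exceeds its initial value by at most $2N_j\delta_j\le\gamma_j/2$. A
complete block inside $\cL$ does not increase the value. By induction over the blocks, all these
points have values at most $f(x_0)+\sum_j\gamma_j/2=f(x_0)+\Delta$.
\end{proof}

\subsection{Proofs of global and local convergence (Section~\ref{sec:conv})}

\begin{proof}[Proof of Theorem~\ref{th:main}] \textbf{[Global convergence]}

Let stage $j$ have $b_j$ complete blocks. By Lemma~\ref{le:block}, $b_jN_j\delta_j$ is at most the
gap $f-f_*$ at the start of the stage. For $j=0$ this gap is at most $\gamma_0$. A nonempty stage
$j\ge1$ starts at a point with $\lambda^2\le2\gamma_j$, where the gap is at most
$\omega(2\gamma_j)$. The incomplete blocks increase $f$ by at most $\Delta$ in total, so also
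$\sum_jb_jN_j\delta_j\le2\Delta$.

Let $K_J\le\sum_{j\le J}(b_j+1)N_j$ be the number of iterations in stages $0,\dots,J$. Multiply
the inequality $1/\delta_j\le20/\sigma+2^{15}\kappa N_j/\gamma_j$ by $b_jN_j\delta_j$, sum over
$j\le J$, and use $N_j\le N_J$. This gives the stated bound on $K_J$. The iterate $x_{K_J}$ has
$\lambda^2\le\gamma_J$, so its gap is at most $\omega(\gamma_J)$. Later values exceed $f(x_{K_J})$
by at most $\sum_{j>J}\gamma_j/2\le\gamma_J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:omega}] \textbf{[Gap versus decrement]}

For $x\in\cL$ let $\psi(t)=f(x+t(x_*-x))$, $A=-\psi'(0)=\int_0^1\psi''$ and $H=\psi''(0)$.
Convexity and the Cauchy--Schwarz inequality give $f(x)-f_*\le A$ and $A^2\le\lambda(x)^2H$. It
remains to bound $H$ in terms of $A$, and to check \eqref{eq:Gamma}. Gaps on $\cL$ are at most
$2\Delta$.

a) Let $\Theta=L_2D^3$. From $\psi''(t)\ge(H-\Theta t)_+$ we get
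$H\le\max\{2A,\sqrt{2\Theta A}\}$. Hence $A\le\max\{2\lambda^2,(2\Theta\lambda^4)^{1/3}\}$. Taylor's
formula at $x_*$ gives $\|x-x_*\|_{x_*}^2\le4\Delta+\Theta/3$. Therefore
$\|x-y\|_z^2\le\|x-y\|_{x_*}^2+\Theta\le16\Delta+3\Theta$.

b) From $\psi''(t)\ge He^{-Rt}$ we get $H\le(1+R)A$, so $A\le(1+R)\lambda^2$. Similarly,
\[
f(x)-f_*\ge\|x-x_*\|_{x_*}^2\int_0^1(1-t)e^{-Rt}dt\ge\frac{\|x-x_*\|_{x_*}^2}{2+R}.
\]
Write $z_i=\ip{a_i}z$ and $z_i^*=\ip{a_i}{x_*}$. If $M_i|z_i-z_i^*|\le1$, then
$\phi_i''(z_i)\le e\,\phi_i''(z_i^*)$. Otherwise
\[
B_{\phi_i}(z_i,z_i^*)\ge\phi_i''(z_i)\int_0^{1/M_i}se^{-M_is}ds\ge\frac{\phi_i''(z_i)}{4M_i^2}.
\]
In both cases $\phi_i''(z_i)\le e\,\phi_i''(z_i^*)+4M_i^2B_{\phi_i}(z_i,z_i^*)$. Since
$\sum_iB_{\phi_i}(z_i,z_i^*)=f(z)-f_*$, we obtain
$\|x-x_*\|_z^2\le e(2+R)E+4R^2E\le12.5R^2E$. The triangle inequality finishes the proof.

c) For every real $s\ne1$,
\[
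\int_0^1|1+t(s-1)|^{p-2}dt=\frac{1-\operatorname{sign}(s)|s|^{p-1}}{(p-1)(1-s)}\ge\frac1{2p}.
\]
Applying this to each nonzero residual gives $H\le2pA$. On $\cL$ we have $f\le2\Delta$. By
H\"older's inequality,
$\|x-y\|_z^2\le p^2\|\mathbf Az-b\|_p^{p-2}\|\mathbf A(x-y)\|_p^2\le8p^2\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rates}] \textbf{[Global rates]}

Apply Theorem~\ref{th:main} with the smallest $J$ such that $\omega(\gamma_J)+\gamma_J\le\eps$. Up
to constant factors, $\gamma_J$ equals $\min\{\eps,\eps^{3/2}\Theta^{-1/2}\}$ in a), where
$\Theta=L_2D^3$. It equals $\eps/R$ in b) and c), and $\eps/p$ in d). In all cases $J$ and
$\Lambda(\gamma_J)$ are $\cO(\Lambda_\eps)$. The sum $\sum_j\omega(2\gamma_j)/\gamma_j$ is
$\cO(J+(\Theta/\gamma_J)^{1/3})=\cO(\Lambda_\eps+\sqrt{\Theta/\eps})$ in a). It is $\cO(RJ)$ in b)
and c), and $\cO(pJ)$ in d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}] \textbf{[Local convergence]}

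On $\cL$ we have $f(x)-f_*\le\lambda(x)\|x-x_*\|_x\le\lambda(x)\sqrt\Gamma$. Theorem~\ref{th:main}
with $\omega(\gamma)=\sqrt{\Gamma\gamma}$ gives $f(x_k)\to f_*$, and hence $x_k\to x_*$. Near
$x_*$, Taylor's formula gives $e_k(1)=-\lambda_k^2/4+o(\lambda_k^2)\le0$. So the unit step is
accepted. It is not pulled back, because $\lambda_k^2>24\delta$. From then on \on{} is the
classical Newton method, which converges quadratically.
\end{proof}

\section{Proofs of the Lower Bounds for Stepsize Rules}

\begin{proof}[Proof of Theorem~\ref{th:descent}] \textbf{[Descent rules have no rate]}

Let $N=K+2$ and $v_N=100$. Let $v_j=100N^3v_{j+1}^4$ for $0\le j<N$, and $w_j=v_j^{-4}$. Take
$x_0=(0,0)$ and
\[
f(t,y)=\tfrac12(t-1)^2+(|y|-2)_+^3+w_0(y-v_0t)^2+\sum_{j=1}^Nw_j\big(y-v_jt-\tfrac jN\big)_+^3 .
\]
The Hessian is positive definite, and $L_2\le6+6\sum_jw_j(1+v_j^2)^{3/2}\le7$. We have
$f(x_0)=\frac12$ and $0\le f_*\le f(1,0)=v_0^{-2}$. On $\cL=\{f\le1\}$ we have $|t-1|\le\sqrt2$ and
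$|y|\le3$, so $D\le7$. We prove by induction that
\[
0\le t_k\le7/v_k,\qquad y_k\ge0\qquad(k\le K).
\]
This gives $f(x_K)-f_*\ge\frac12(0.93)^2-10^{-4}\ge0.4$.

Suppose that the claim holds for some $k<K$. Since $f(x_k)\le\frac12$, the terms of $f$ after the
first sum to at most $t_k\le7/v_k$. Also $v_{k+1}t_k\le\frac1{2N}$. If $y_k\ge\frac{k+2}N$, the
term $j=k+1$ would be at least $w_{k+1}/(8N^3)>7/v_k$. Hence $y_k<\frac{k+2}N\le1$. So the term
$(|y|-2)_+^3$ and the terms $j\ge k+2$ vanish near $x_k$.

The Newton step $(h_t,h_y)=-n(x_k)$ therefore minimizes
\[
\tfrac12(t_k+h_t-1)^2+\tfrac12\sum_{j=0}^{k+1}c_j(h_y-v_jh_t+s_j)^2 .
\]
Here $c_0=2w_0$ and $s_0=y_k-v_0t_k\in[-v_0,1]$. For $j\ge1$, $c_j=6w_jz_j$ and $s_j=z_j/2$, where
$z_j=(y_k-v_jt_k-j/N)_+\le1$. The value at $(1-t_k,0)$ is at most $12\sum_jv_j^{-2}<0.01$, so the
minimizer has $h_t\ge\frac12$. By optimality in $h_y$, the number $h_y$ is a weighted average of
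the numbers $v_jh_t-s_j$, $j\le k+1$. Thus $h_y\ge v_{k+1}h_t-1\ge v_{k+1}h_t/2$.

Descent forces $\alpha_k\ge0$ and $y_{k+1}\le3$. So $t$ and $y$ do not decrease, and
$t_{k+1}-t_k\le2(y_{k+1}-y_k)/v_{k+1}\le6/v_{k+1}$. Hence $t_{k+1}\le7/v_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dim}] \textbf{[The factor $d$]}

Let $T_d=\frac1{10}$. For $j=d-1,\dots,1$ let $V_j=8\cdot4^d/T_{j+1}$, $\mu_j=1/(10dV_j^2)$ and
$T_j=\mu_j/V_j\le T_{j+1}/2$. Take $x_0=(1,0,\dots,0)$ and
\[
f(t,y)=\tfrac12t^2+\sum_{j=1}^{d-1}\Big(\frac{\mu_j}2(y_j-V_j)^2+\frac16|y_j|^3\Big).
\]
Then $0\le f_*\le f(0)\le\frac1{20}$ and $f(x_0)\le0.55$. H\"older's inequality gives $L_2=1$ in
the $\ell_3$ norm. On $\cL$ we have $t^2\le3.1$ and $\|y\|_3^3\le9.3$, so $D\le5$.

The Newton step in $t$ is $-t$. At $y_j=y\ge0$, the Newton step in $y_j$ is
\[
\frac{\mu_j(V_j-y)-y^2/2}{\mu_j+y}.
\]
It lies in $[V_j/4,V_j]$ if $y\le\mu_j$, and it is at least $-3y/4$ if $y\ge1$. Let
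$\tau_k=\sum_{i<k}\alpha_i$. As long as $\tau_k\le T_j$, it follows that $0\le y_j\le\mu_j$ at
$x_k$.

Let $j$ be the first index in $\{1,\dots,d-1\}$ with $\alpha_{j-1}>T_{j+1}/2$, and let $j=d$ if
there is none. For $k<j$, induction gives $\tau_k\le T_{k+1}\le\frac1{10}$. So $t\ge0.9$ and
$f(x_k)\ge0.4$. If $j<d$, then $y_j\ge\alpha_{j-1}V_j/4\ge4^d$ at $x_j$. This coordinate stays at
least $1$ during the next $d$ steps, where $f\ge\frac16$. In both cases the gap exceeds $0.1$.
\end{proof}

\section{Proofs for Classical Line Searches on Logistic Regression}

In this appendix $\phi(z)=\ln(1+e^z)$.

\begin{proof}[Proof of Theorem~\ref{th:els}a)] \textbf{[Quasi-polynomial upper bound]}

\emph{Reduction to Goldstein steps.} Let $\psi(t)=f(x_k+t(x_{k+1}-x_k))$, and
\[
B_k=B_f(x_{k+1},x_k)=\int_0^1(1-t)\psi'',\qquad B_k'=\int_0^1t\psi''.
\]
Integration by parts gives $B_k'-B_k=\int_0^1t(1-t)\psi'''$. Since $|\psi'''|\le R\psi''$, we get
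$|B_k'-B_k|\le R\min\{B_k,B_k'\}$. So both $B_k$ and $B_k'$ are at least
$(\psi'(1)-\psi'(0))/(2+R)$. Also $\psi'(0)=-g_k$ and $f(x_k)-f(x_{k+1})=g_k-B_k$. Hence the
Goldstein conditions
\begin{equation}\label{eq:gold}
B_k\ge cg_k,\qquad f(x_k)-f(x_{k+1})\ge cg_k
\end{equation}
hold with $c=1/(2+R)$ for exact line search. They hold with $c=\min\{c_1,(1-c_2)/(2+R)\}$ for Wolfe
line search with parameters $c_1,c_2$. We use only \eqref{eq:gold}.

\emph{Few long steps fit in a short window.} Let $E$ be the current gap, and consider the steps
that start from a gap in $(E/2,E]$. Since $\phi$ is $1$-Lipschitz, $E\le mR$. Let
$\gamma=\min\{E/(2+2R),\frac1{16}\}$, so that $E/\gamma\le16mR$. By Lemma~\ref{le:omega}b),
$\lambda_k^2\ge\gamma$, and Lemma~\ref{le:key} applies with $\Gamma=50R^2E$.

Call $\tau_k=g_k/\gamma$ the \emph{duration} of step $k$. Then $\ell_k\le\tau_k\sqrt\gamma$. From
$cg_k\le B_k\le e^R\ell_k^2=e^R\alpha_kg_k$ we get $\tau_k\ge\alpha_k\ge\tau_{\min}:=ce^{-R}$. Let
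\[
P=18+\Big\lceil d\log_2\Big(1+\frac{10\Gamma}{c\gamma\tau_{\min}}\Big)\Big\rceil,\qquad Q=2P+1 .
\]
Bounded level sets imply $d\le m$, so $P\le(mR/c)^{\cO(1)}$. We claim that for $0<s\le1$:
\begin{quote}
$(*)$ among consecutive steps of total duration at most $\sqrt{cs/2}$, at most $P$ have duration at
least $s$.
\end{quote}
We may assume that $s\ge\tau_{\min}$, since all durations are at least $\tau_{\min}$. Let
$\theta=c\gamma s/2$. The total length satisfies $\ell^2\le\theta$. A step of the window with
$\tau_k\ge s$ has $2\theta\le B_k\le g_k\le\gamma\le\frac1{16}$. By \eqref{eq:Bu} it has
$\|u_k\|_2^2\ge\theta$. Now Lemma~\ref{le:key} gives $(*)$.

\emph{Induction over scales.} Let $s_j=\frac c{2Q^2}Q^{-2^j}$ and $J=\lceil\log_2R\rceil$. Then
\[
Qs_{j+1}\le s_j,\qquad Qs_j=\sqrt{cs_{j+1}/2},\qquad s_J<\tau_{\min}.
\]
We show that a run of consecutive steps with durations below $s_j$ has fewer than $(P+1)^{J-j}$
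steps and total duration at most $Qs_j$. For $j=J$ the run is empty. Suppose that the claim holds
for $j+1$, and mark the steps of duration at least $s_{j+1}$. Each unmarked run has total duration
at most $Qs_{j+1}\le s_j$. If there were $P+1$ marked steps, the window from the first to the
$(P+1)$-st would have duration at most $Qs_j$, contradicting $(*)$. So there are at most $P$ marked
steps and at most $P+1$ unmarked runs. The total duration is at most $Qs_j$, and the number of
steps is at most $P+(P+1)((P+1)^{J-j-1}-1)<(P+1)^{J-j}$.

Thus any $(P+1)^J$ consecutive steps include one that decreases $f$ by at least $c\gamma s_0$. The
gap is halved within $(P+1)^J(1+E/(c\gamma s_0))=(mR/c)^{\cO(\log R)}$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:els}b)] \textbf{[Superpolynomial lower bound]}

\emph{The instance.} Let $N$ be a large integer, $L=\lfloor\ln N\rfloor$ and $d=2NL+1$. The
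variables are $t$ and $y_{l,j}$, with \emph{level} $1\le l\le L$ and $1\le j\le2N$. Let
$Y_l=\sum_jy_{l,j}$, $Y_{L+1}=0$ and $\xi=e^{-N}$. Define
\begin{gather*}
F_l=\xi^{3^ld},\qquad V_{l,j}=F_l^{-1}\xi^{-(2Nl+1-j)},\qquad
s_l=\ln\frac1{F_l},\qquad b_{l,j}=\ln\frac{V_{l,j}}{F_l},\\
U=3^{L+1}dN,\qquad W=10U,\qquad
c_{l,2i-1}=-c_{l,2i}=\frac{F_{l+1}V_{l,2i}}{F_l}\ \ (l<L),\qquad c_{L,j}=0 .
\end{gather*}
Since $1\le2Nl+1-j<d$, we have $s_l\le b_{l,j}\le U$ and $|c_{l,j}|\le\xi$. Also
$d\le W=\cO(d^{3.1})$. Consider the margins
\[
p_{l,j}=y_{l,j}+c_{l,j}Y_{l+1}-(W+s_l)t,\qquad q_{l,j}=-y_{l,j}-b_{l,j}t,\qquad
w=\sum_lF_lY_l-Wt,
\]
and the logistic objective with $m=2W+2d-1$ samples
\[
f=2W\phi(-t)+\phi(-w)+\sum_{l,j}\big(\phi(p_{l,j})+\phi(q_{l,j})\big).
\]
Since $\phi(-z)=\phi(z)-z$, we can write it with $\chi(t)=W(\phi(t)+\phi(-t))$ as
\begin{equation}\label{eq:inst}
f=\chi(t)-\sum_lF_lY_l+\phi(w)+\sum_{l,j}\big(\phi(p_{l,j})+\phi(q_{l,j})\big).
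\end{equation}
The starting point is $t=1$, $y=0$. We have $\chi(1)=(1.626\ldots)W$, $f(x_0)\le2W$ and
$0\le f_*\le m\ln2\le1.4W$. We take $\Delta=2W$. From $\phi(z)\ge z_+$ we get
\[
W|t|\le f+\xi\|y\|_1,\qquad(1-d\xi)\|y\|_1\le f+2dW|t| .
\]
So on $\cL$ we have $|t|=\cO(1)$ and $\|y\|_1=\cO(dW)$. Hence $R=\cO(dW)$, and all size bounds of
the theorem hold for large $N$.

\emph{The counter.} A state is a vector $\nu\in\{0,\dots,2N\}^L$, and initially $\nu=0$. The
variable $(l,j)$ is \emph{on} if $j\le\nu_l$, and \emph{off} otherwise. A transition takes the
largest $l$ with $\nu_l<2N$ and increases $\nu_l$ by one. We say that the variable which turns on
\emph{fires}. If the new $\nu_l$ is even and $l<L$, the transition also \emph{resets} level $l+1$
by setting $\nu_{l+1}=0$.

An entry that becomes odd is increased again by the next transition. So before a transition at
level $l$, all entries other than $\nu_l$ are even. While $\nu_l$ runs from $0$ to $2N$, level
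$l+1$ is reset $N$ times. Hence there are at least $N^L$ transitions.

Let $\eta=e^{-N/2}$. We prove that for $k\le N^L$, the iterate $x_k$ and the state after $k$
transitions satisfy
\begin{equation}\label{eq:track}
|t-1|\le k\eta,\qquad|y_{l,j}-W|\le kW^2\eta\ \text{ if on},\qquad
|y_{l,j}|\le kW^{2l}\eta\ \text{ if off}.
\end{equation}
Write $\epsilon_l=(k+1)W^{2l}\eta$. As $N\to\infty$, we have $W^2\epsilon_L\to0$ uniformly in
$k\le N^L$, and $W^2\xi=o(\eta)$. Thus \eqref{eq:inst} and \eqref{eq:track} give $f(x_k)\ge1.6W$.
The gap is then at least $0.2W\ge\frac1{10}(f(x_0)-f_*)$. Since $N^L\ge d^{\frac12\ln d}$ for large
$N$, the theorem follows.

The claim holds for $k=0$. Assume it for some $k<N^L$. Let $(l,j)$ be the next variable to fire,
and put $F=F_l$ and $V=V_{l,j}$. Every other off variable $(l',j')$ has $l'<l$, or $l'=l$ and
$j'>j$. Therefore
\begin{equation}\label{eq:order}
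V_{l',j'}\le\xi V,\qquad F_{l'}V_{l',j'}\le\xi FV,\qquad1\le\xi FV .
\end{equation}

\emph{The Newton direction.} The \emph{active} margin $z$ of a variable is its margin $p$ if it is
on, and its margin $q$ if it is off. The other margins, including $w$, are \emph{inactive}. By
\eqref{eq:track}, inactive margins are at most $1-W$, and
\begin{equation}\label{eq:active}
z_{l',j'}=-s_{l'}+\cO(\epsilon_1)\ \text{ if on},\qquad
z_{l',j'}=-b_{l',j'}+\cO(\epsilon_{l'})\ \text{ if off}.
\end{equation}
For fixed $t$, the linear part of the map $y\mapsto z$ is a diagonal sign matrix plus a matrix with
entries at most $\xi$ in absolute value. So $(t,z)$ are linear coordinates, and the change of
coordinates and its inverse have norm $\cO(dW)$.

Let $\tilde f$ be \eqref{eq:inst} without the losses of the inactive margins. Eliminating $y$ level
by level, starting from level $1$, we find that $\tilde f$ is separable:
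\begin{equation}\label{eq:sep}
\tilde f=\chi(t)+\beta t+\sum_{\text{on}}\big(\phi(z_{l',j'})-G_{l'}z_{l',j'}\big)
+\sum_{\text{off}}\big(\phi(z_{l',j'})+G_{l'}z_{l',j'}\big).
\end{equation}
Here $G_1=F_1$ and $G_{l'+1}=F_{l'+1}-G_{l'}\sum_{j'\le\nu_{l'}}c_{l',j'}$. The last sum vanishes
if $\nu_{l'}$ is even. So $G_{l'}=F_{l'}$, with one exception: if the transition resets level
$l+1$, then $G_{l+1}=F_{l+1}(1-V)$. In all cases $|G_{l'}|\le\xi$, and hence
$\beta=\cO(dW\xi)$.

We denote derivatives along the Newton step by dots. For $z\le0$, both $\phi'(z)$ and $\phi''(z)$
equal $e^z(1+\cO(e^z))$. By \eqref{eq:active}, the Newton step of $\tilde f$ has $\dot t=\cO(1)$ and
\begin{equation}\label{eq:vel}
\dot z_{l',j'}=\begin{cases}
-V_{l',j'}\,(1+\cO(\epsilon_{l'}))&\text{for off variables},\\
-V\,(1+\cO(\epsilon_1))&\text{for variables to be reset},\\
\cO(1)&\text{for the other on variables}.
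\end{cases}
\end{equation}
In the coordinates $(t,z)$, this step and the inverse Hessian of $\tilde f$ have norm $\cO(de^U)$.
The gradient and the Hessian of the convex function $f-\tilde f$ have norm $W^{\cO(1)}e^{-W}$. So
the Newton steps of $f$ and $\tilde f$ differ by at most $W^{\cO(1)}e^{2U-W}\le1$. Thus the same
estimates hold for the Newton step of $f$, which we use from now on.

By \eqref{eq:order} and \eqref{eq:vel}, all $\dot z$ and all $\dot y$ are $\cO(V)$. So for every
variable, $\dot p-\dot y$ and $\dot q+\dot y$ are $\cO(d\xi V+W)=\cO(W\xi V)$. It follows that
$\dot y=V(1+\cO(\epsilon_l))$ for the firing variable, $\dot y=-V(1+\cO(\epsilon_1))$ for the
variables to be reset, and $\dot y=\cO(W\xi V)$ for all the others.

\emph{The landing point.} Let $\alpha_\pm$ be the stepsizes at which $p_{l,j}=-s_l\pm\eta$. At
$x_k$ we have $p_{l,j}=-W-s_l+\cO(\epsilon_l)$, so $\alpha_\pm=\frac WV(1+\cO(\epsilon_l))$. For a
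step $\alpha\in[\alpha_-,\alpha_+]$:
\begin{itemize}
\item the variable $t$ and the variables that keep their status move by $\cO(W^2\xi)\le\eta$;
\item the firing variable lands at $W+\cO((k+1)W\eta)$, by the definition of $p_{l,j}$;
\item the reset variables land at $\cO(W\epsilon_l)=\cO(\epsilon_{l+1}/W)$.
\end{itemize}
The hidden constants are absolute and $W$ is large. So every such point satisfies \eqref{eq:track}
for $k+1$ and the new state. It remains to show that exact line search picks
$\alpha\in[\alpha_-,\alpha_+]$.

\emph{The line search.} We evaluate $\dot f$ at $\alpha_\pm$, using \eqref{eq:sep} and the inactive
losses of the old state. The contributions are as follows.
\begin{itemize}
\item The variable $t$ contributes $\cO(W)$. Each variable that stays on contributes $\cO(1)$ to
\eqref{eq:sep}.
\item Each variable that stays off contributes $\cO(F_{l'}V_{l',j'})=\cO(\xi FV)$ to
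\eqref{eq:sep}.
\item Each reset variable contributes $\cO(F_{l+1}V^2)=\cO(|c_{l,j}|FV)=\cO(\xi FV)$. This includes
its loss $\phi(q)$, which now has $\phi'(q)=\cO(F_{l+1})$.
\item The losses whose margins are now at most $1-W$ contribute $\cO(d^2Ve^{-W})=\cO(1)$ together.
\item The remaining terms belong to the firing variable. They contribute
\[
\phi'(p_{l,j})\,\dot p_{l,j}+F\dot q_{l,j}=F\dot p_{l,j}(e^{\pm\eta}-1)+\cO(W\xi FV).
\]
\end{itemize}
Using $1\le\xi FV$ and $\dot p_{l,j}=V(1+o(1))$, we obtain
\[
\dot f(\alpha_\pm)=FV\big(\pm\eta(1+o(1))+\cO(W\xi)\big).
\]
This is negative at $\alpha_-$ and positive at $\alpha_+$. By convexity, the exact stepsize lies
between them, which completes the induction.
\end{proof}

\end{document}
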